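\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
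\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\pdeg}{pardeg}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[Derived categories of stacky curves and moduli spaces]{Derived categories of stacky curves and\\ moduli spaces of parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Poincar\'e bundle embeds the derived category of a stacky curve into the derived category of a moduli space of parabolic bundles with fixed determinant. For every genus, rank $r\ge2$, degree, weight and characteristic, it does so if and only if the unstable locus contains no divisor. This always holds in genus at least two, and in genus one it fails only for products of flag varieties. In genus zero we compute the kernel of the functor: it is generated by an exceptional collection with one member for each unstable divisor.
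\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper finds the exact range of validity of the embedding theorem of Lee and Moon \cite[Theorem A]{LM22}. Their theorem says that, for a complex curve $X$ of genus at least two and for coprime rank and degree, the Poincar\'e bundle embeds $\rD^b(X)$ into the derived category of the moduli space $\rM(r,L)$ of stable bundles with fixed determinant. We allow any genus, degree, characteristic and parabolic structure, and prove that one numerical condition is necessary and sufficient.

Let $X$ be a smooth projective curve of genus $g\ge0$ over an algebraically closed field $\kk$. Let $\pi:\cX\to X$ be the root stack of orders $e_1,\dots,e_n\ge2$ at distinct points $x_1,\dots,x_n$, where $n\ge0$. A vector bundle $E$ on $\cX$ is the same as a bundle $\pi_*E$ on $X$ with a flag at each $x_i$. Fix a rank $r\ge2$, a line bundle $L$ on $X$ of any degree, and multiplicities $m_{ij}\ge1$ for the flags. Let $\cM$ be the stack of all such bundles with $\det\pi_*E\cong L$, and let $\cE$ be the universal bundle. Fix any parabolic weight for which the semistable locus $\cM^{ss}\subset\cM$ is nonempty, and consider
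\[
\Phi:\rD^b(\cX)\to\Perf(\cM^{ss}),\qquad \Phi(F)=Rq_*(\cE\otimes p^*F).
\]
We say that there is a \emph{fine moduli space} $\rM$ if all semistable bundles are stable and a Poincar\'e bundle exists on their moduli space $\rM$. Then $\rM$ is smooth and projective, $\cM^{ss}\cong\rM\times B\Gm$, and $\Phi$ is the usual Fourier--Mukai transform to $\rD^b(\rM)$, which is the weight one summand of $\Perf(\cM^{ss})$.

\subsection{Embedding of derived category}

Suppose first that $n=0$, $g\ge2$ and $\kk=\mathbb{C}$. In rank two and odd degree, full faithfulness is due to Narasimhan \cite{Nar17,Nar18} and, for a general curve, to Fonarev and Kuznetsov \cite{FK18}. Belmans and Mukhopadhyay treated degree one and large genus \cite{BM19}, and Lee and Moon settled all coprime cases \cite{LM22}. Other work in this setting replaces $X$ by its symmetric powers \cite{TT24,XY21,Tev23,LM23}. The most general result of that kind is due to Xu \cite{Xu25}. It covers principal bundles and, on the stack $\cM^{ss}$, all degrees. For parabolic bundles, Fonarev has studied rank two on $\PP^1$ and conjectured a semiorthogonal decomposition \cite{Fon23}.

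In our generality $\Phi$ need not be fully faithful, and the answer can depend on the weight. An \emph{unstable divisor} is a prime divisor of $\cM$ disjoint from $\cM^{ss}$.

\begin{theoremletter}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item The functor $\Phi$ is fully faithful.
\item $\Phi(F)\ne0$ for every nonzero vector bundle $F$ on $\cX$.
\item There is no unstable divisor.
\end{enumerate}
If there is a fine moduli space $\rM$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\Pic(\rM)$ has the largest possible rank, namely $1+\sum_i(e_i-1)$.
\end{enumerate}
\end{theoremletter}

Nothing is lost by assuming $r\ge2$ and $m_{ij}\ge1$. If $r=1$ then $\cM=B\Gm$, and if some $m_{ij}=0$ then $\Phi$ kills a simple sheaf.

For quivers, a counterpart of condition (3) is known as ample stability. Belmans, Brecan, Franzen and Reineke proved an embedding theorem for quiver moduli under a strengthened form of it \cite{BBFR25}; see also \cite{BP26}.

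\subsection{Dependence on the genus}

In positive genus, condition (3) can be decided completely.

\begin{theoremletter}\label{thm:positivegenus}
\begin{enumerate}
\item If $g\ge2$, then $\Phi$ is fully faithful.
\item If $g=1$, then $\Phi$ fails to be fully faithful if and only if there is a fine moduli space and it is a product of flag varieties.
\end{enumerate}
\end{theoremletter}

A point counts as an empty product. For $n=0$, item (1) extends the theorem of Lee and Moon to every characteristic. In genus zero there can be many unstable divisors, and they account precisely for the failure of full faithfulness.

\begin{theoremletter}\label{thm:genuszero}
Let $g=0$, and let $s$ be the number of unstable divisors. Then $\ker\Phi$ is generated by an exceptional collection of length $s$, and the induced functor $\rD^b(\cX)/\ker\Phi\to\Perf(\cM^{ss})$ is fully faithful.
\end{theoremletter}

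This may be compared with Belkale's correspondence between certain rigid divisors on these stacks and rigid local systems \cite{Bel22}. We do not describe the orthogonal complement of the image of $\Phi$, which is the subject of \cite[Conjecture 1.2]{LM22}.

\subsection{Deformations}

As an application we extend the theorem of Narasimhan and Ramanan on the tangent bundle of $\rM(r,L)$ \cite{NR75}. A correction term appears when the characteristic divides the rank.

\begin{theoremletter}\label{thm:tangent}
Suppose that there is a fine moduli space $\rM$, that there is no unstable divisor, and that each $e_i$ is invertible in $\kk$. Put $\epsilon=g$ if $r=0$ in $\kk$, and $\epsilon=0$ otherwise. Then $\rH^l(\rM,T_\rM)=0$ for $l\ge2$, and
\[
h^l(\rM,T_\rM)=h^l\bigl(X,T_X(-x_1-\dots-x_n)\bigr)+\epsilon\qquad\text{for } l=0,1.
\]
\end{theoremletter}

\subsection{Structure of the paper}

Section \ref{sec:parabolic} recalls parabolic bundles and stratifies the unstable locus. Section \ref{sec:cohomology} computes the contribution of one stratum to cohomology, by the method of the quantization theorems of Teleman \cite{Tel00} and Halpern-Leistner \cite{HL15}. Section \ref{sec:Hecke} applies the Hecke correspondence, as in \cite{NR75,Nar17}, but on the stack of all bundles. There it replaces the Kawamata--Viehweg vanishing used in \cite{LM22}. Section \ref{sec:divisors} shows that each unstable divisor is a theta divisor, by adapting an argument of Schofield \cite{Sch92}. The last three sections prove the four theorems.

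\subsection*{Conventions}

The characteristic of $\kk$ is arbitrary. We write $p$ and $q$ for the two projections from the product of $\cX$ with a parameter space, and $V^\vee$ for the derived dual. The ranks of bundles $A$ and $B$ are $r_A$ and $r_B$. If $\Gm$ is a central subgroup of the automorphism groups of a stack, every quasi-coherent complex on it splits by \emph{weight}, and only the summand of weight zero has cohomology. This holds in any characteristic.

\section{Parabolic bundles and their unstable strata}\label{sec:parabolic}

In this section and the next one, we also allow $r=1$, $m_{ij}=0$ and $\cM^{ss}=\emptyset$.

\subsection{Bundles on the root stack}

Let $\tilde x_i$ be the tautological divisor on $\cX$, so that $e_i\tilde x_i=\pi^*x_i$. The functor $\pi_*$ is exact, and $\Ext^2$ vanishes between coherent sheaves on $\cX$. The simple sheaves are the $\cO_x$ for unmarked points $x$, and the $S_{ij}=\cO_{\tilde x_i}(j\tilde x_i)$ for $j\in\ZZ/e_i$. For a vector bundle $E$ and $\bj=(j_i)\in\ZZ^n$, set
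\[
E_\bj=\pi_*\bigl(E(-\textstyle\sum_i j_i\tilde x_i)\bigr),\qquad m_{ij}(E)=\dim\Hom(E,S_{ij}).
\]
The sheaves $E_\bj$ cut out a flag in $E_0|_{x_i}$ whose graded pieces have dimensions $m_{ij}(E)$. This identifies bundles on $\cX$ with quasi-parabolic bundles on $X$ \cite{Bis97,Bor07}. Resolving the simple sheaves by line bundles, we get
\begin{equation}\label{eqn:simple}
\begin{gathered}
\dim\Ext^1(S_{ij},E)=m_{i,j-1}(E),\qquad \chi(S_{ij},S_{ij})=1,\\
\dim\Ext^1(\cO_x,E)=\dim\Hom(E,\cO_x)=r_E,\qquad\chi(\cO_x,\cO_x)=0.
\end{gathered}
\end{equation}

The \emph{type} of $w\in K_0(\cX)$ consists of its rank, the degree of $\pi_*w$, and its multiplicities $\chi(w,S_{ij})$. At each marked point the multiplicities add up to the rank. Two elements of the same type differ by a sum of classes $[\cO_x]-[\cO_y]$. A type with positive rank and nonnegative multiplicities is realized by a direct sum of line bundles.

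\begin{definition}
The stack $\cM$ is the fiber over $L$ of the smooth morphism $E\mapsto\det E_0$, from the stack of bundles of the given type to the Picard \emph{scheme} of $X$. When $n=0$ we denote it by $\cM_X(r,L)$.
\end{definition}

For every $\bj$, the line bundle $L_\bj=\det E_\bj$ is constant on $\cM$. The map $E\mapsto E_\bj$ presents $\cM$ as a fiber product of flag bundles over $\cM_X(r,L_\bj)$. In particular, $\cM$ is smooth and irreducible.

\begin{definition}
A \emph{parabolic weight} is a choice of real numbers $0=a_{i0}<a_{i1}<\dots<a_{ie_i}=1$ for each $i$. Put
\[
\pdeg E=\deg E_0+\sum_i\sum_{0\le j<e_i}a_{ij}m_{ij}(E),\qquad\mu(E)=\frac{\pdeg E}{r_E}.
\]
The bundle $E$ is \emph{semistable} if $\mu(A)\le\mu(E)$ for every nonzero subbundle $A$.
\end{definition}

For two nonzero bundles $A$ and $B$, let $\delta_\bj(A,B)=r_B\deg A_\bj-r_A\deg B_\bj$. The following is a form of Sun's codimension estimate \cite[Section 5]{Sun00}.

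\begin{lemma}\label{lem:estimate}
We have $-\chi(A,B)\ge r_Ar_B(g-1)+\delta_\bj(A,B)$ for every $\bj$. Moreover, $\delta_\bj(A,B)\ge r_Ar_B(\mu(A)-\mu(B))$ for some $\bj$.
\end{lemma}

\begin{proof}
The sheaf $\pi_*\sHom(A,B)$ has finite colength in $\sHom(A_\bj,B_\bj)$, so Riemann--Roch gives the first inequality. For $1\le j_i\le e_i$, set $t_\bj=\prod_i(a_{i,j_i}-a_{i,j_i-1})$. These numbers are positive, they add up to one, and $\pdeg E=nr_E+\sum t_\bj\deg E_\bj$. Hence $\sum t_\bj\delta_\bj(A,B)=r_Ar_B(\mu(A)-\mu(B))$, which gives the second inequality.
\end{proof}

\subsection{The stratification}

We use only the first step of the Harder--Narasimhan filtration. Partition the unstable locus according to the type of the maximal destabilizing subbundle $A\subset E$. Number the nonempty pieces $\cS_1,\cS_2,\dots$ so that $(\mu(A),r_A)$ is lexicographically nondecreasing, and put
\[
\cU_0=\cM^{ss},\qquad\cU_\nu=\cU_{\nu-1}\sqcup\cS_\nu.
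\]
By the usual semicontinuity and boundedness theorems, the $\cU_\nu$ are open substacks of finite type which exhaust $\cM$.

Let $\cZ_\nu$ be the stack of pairs $(A,B)$, of the types of $A$ and $E/A$ on $\cS_\nu$, such that $A$ is semistable, $\mu_{\max}(B)<\mu(A)$ and $\det A_0\otimes\det B_0\cong L$. It is smooth and irreducible. Denote its universal bundles by $\cA$ and $\cB$. We regard $\cS_\nu$ as the stack of extensions $0\to A\to E\to B\to0$, with its projection
\[
\varpi:\cS_\nu\to\cZ_\nu.
\]
Thus $\cS_\nu=[K^1/K^0]$, where $K^0\to K^1$ is a complex of vector bundles representing $Rq_*\sHom(\cB,\cA)$. One can take $K^0=q_*\sHom(\cB,\cA(D))$ and $K^1=q_*\sHom(\cB,\cA(D)|_D)$ for a large effective divisor $D$. So $\cS_\nu$ is smooth and irreducible as well.

The map $\cS_\nu\to\cU_\nu$ is a relative Quot scheme, hence proper. It is injective by the uniqueness of $A$, and unramified because $\Hom(A,B)=0$. Therefore it is a closed immersion. Its normal bundle is $\varpi^*N$, where $N=R^1q_*\sHom(\cA,\cB)$, and its codimension is
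\[
c_\nu=\rk N=-\chi(A,B).
\]
Since $\cM$ is irreducible, $c_\nu\ge1$ whenever $\cU_{\nu-1}\ne\emptyset$. By Lemma \ref{lem:estimate}, $c_\nu\ge2$ for all large $\nu$. If $\cM^{ss}\neq\emptyset$, the unstable divisors are exactly the closures of the strata with $c_\nu=1$.

\section{Cohomology via unstable strata}\label{sec:cohomology}

For $V\in\rD^b(\cX)$ and a family $\mathcal F$ of bundles on $\cX$, consider the perfect complex
\[
H_V(\mathcal F)=Rq_*(\mathcal F\otimes p^*V^\vee).
\]
Its fiber at a bundle $F$ is $\RHom(V,F)$. We abbreviate $H_V=H_V(\cE)$, so that $H_V|_{\cM^{ss}}=\Phi(V^\vee)$.

\begin{proposition}\label{prop:local}
Let $\cS=\cS_\nu$, $\cZ=\cZ_\nu$ and $\cU=\cU_\nu$, and assume $c_\nu\ge1$.
\begin{enumerate}
\item $R\Gamma(\cS,\cO)\cong R\Gamma(\cZ,\cO)$ and $R\Gamma(\cS,\varpi^*N)=0$.
\item $R\Gamma_\cS(\cU,\cO)=0$.
\item For all $V,W\in\rD^b(\cX)$,
\[
R\Gamma_\cS(\cU,H_V^\vee\otimes H_W)\cong
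\begin{cases}
0&\text{if }c_\nu\ge2,\\
R\Gamma\bigl(\cZ,H_V(\cB)^\vee\otimes H_W(\cA)\otimes N\bigr)[-1]&\text{if }c_\nu=1.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We take weights on $\cZ$ with respect to the group $\Gm$ which scales $A$. The bundles $K^0$ and $K^1$ have weight $1$, and $N$ has weight $-1$. The \v Cech complex of the cover $K^1\to[K^1/K^0]$ computes $R\varpi_*\cO$, and its terms are symmetric algebras on bundles of weight $-1$. So $R\varpi_*\cO$ has no positive weights, and its part of weight zero is $\cO_\cZ$. For a perfect complex $G$ of weight $u$ on $\cZ$, the projection formula gives
\begin{equation}\label{eqn:weight}
R\Gamma(\cS,\varpi^*G)\cong
\begin{cases}0&\text{if }u<0,\\ R\Gamma(\cZ,G)&\text{if }u=0.\end{cases}
\end{equation}
This proves (1).

The only nonzero local cohomology sheaf of $\cO_\cU$ along $\cS$ is in degree $c_\nu$. It has an increasing exhaustive filtration whose quotients are the pull-backs to $\cS$ of
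\[
\det N\otimes(\mathrm{Sym}^lN^\vee)^\vee,\qquad l\ge0.
\]
These have weights $-c_\nu-l<0$. Cohomology on $\cU$ commutes with filtered colimits of quasi-coherent sheaves, so \eqref{eqn:weight} gives (2).

On $\cS$, the complex $H_W$ is an extension of $H_W(\cB)$ by $H_W(\cA)$. Hence $H_V^\vee\otimes H_W$ has a finite filtration whose quotients come from $\cZ$ and have weights $-1$, $0$ and $1$. The quotient of weight $1$ is $H_V(\cB)^\vee\otimes H_W(\cA)$. In the tensor product of the two filtrations, every quotient has negative weight, with one exception when $c_\nu=1$: the product of this last complex with $N$. Now (3) follows from \eqref{eqn:weight}.
\end{proof}

For a perfect complex $G$ on $\cM$ we have $R\Gamma(\cM,G)=R\varprojlim R\Gamma(\cU_\nu,G)$. So $R\Gamma(\cM,G)\cong R\Gamma(\cU_\nu,G)$ as soon as $G$ has no local cohomology along the strata $\cS_{\nu'}$ with $\nu'>\nu$.

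\begin{lemma}\label{lem:O}
We have $R\Gamma(\cM,\cO)=\kk$, and $R\Gamma(\cU_\nu,\cO)=\kk$ whenever $\cU_\nu\ne\emptyset$.
\end{lemma}

\begin{proof}
The two complexes agree by Proposition \ref{prop:local}(2). Passing to a flag bundle does not change the cohomology of $\cO$, so we may assume $n=0$. The projectivization of $\cE_x$ is a projective bundle over both $\cM_X(r,L)$ and $\cM_X(r,L(-x))$. So we may also choose $L$ freely, and then compute on $\cM^{ss}$.

If $g=0$, take $L=\cO$. Then $\cM^{ss}=B\mathrm{GL}_r$, and $\rH^{>0}(\mathrm{GL}_r,\kk)=0$ by Kempf's vanishing theorem \cite[Chapter II.4]{Jan03}. If $g\ge1$, take $\deg L=1$. Then $\cM^{ss}=\rM(r,L)\times B\Gm$. The variety $\rM(r,L)$ is a point for $g=1$ \cite{Ati57}, and is smooth, projective and rational for $g\ge2$ \cite{KS99}. Finally, the cohomology of $\cO$ is a birational invariant of smooth projective varieties in every characteristic \cite{CR11}.
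\end{proof}

\section{Hecke correspondence}\label{sec:Hecke}

From now on $r\ge2$, all $m_{ij}\ge1$, and $\cM^{ss}\ne\emptyset$. For an open substack $\cU\subset\cM$, composition of morphisms defines
\[
\gamma_{V,W}:\RHom(W,V)\to R\Gamma(\cU,H_V^\vee\otimes H_W).
\]
The functor $\Phi$ is fully faithful exactly when all $\gamma_{V,W}$ are isomorphisms on $\cU_0$.

\begin{proposition}\label{prop:Hecke}
Let $S$ be a simple sheaf and $V=S[-1]$. Then $\gamma_{V,W}$ is an isomorphism on $\cM$ for every $W$.
\end{proposition}

\begin{proof}
Let $f$ be the projection from the complement of the zero section in a vector bundle $K$ of rank $m\ge1$. The complex $Rf_*\cO$ is graded by homogeneity along the fibers. By the cohomology of projective space,
\begin{equation}\label{eqn:punctured}
(Rf_*\cO)_l=\mathrm{Sym}^lK^\vee\ \text{ for }l\ge0,\qquad (Rf_*\cO)_l=0\ \text{ for }-m<l<0.
\end{equation}

Let $\cH$ be the stack of nonsplit extensions
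\[
0\to E\to E'\to S\to0
\]
with $E\in\cM$, the sheaf $S$ being fixed. As $S$ is simple, an extension is nonsplit if and only if $E'$ is locally free, and every nonzero map $E'\to S$ is surjective. So $\cH$ has two descriptions. First, it is the complement of the zero section in the vector bundle $H_V$ over $\cM$, with fibers $\Ext^1(S,E)$. This bundle has positive rank by \eqref{eqn:simple}. Second, let $\cM'$ be the stack of all bundles with the type and determinant of $E'$, and let $\cE'$ be its universal bundle. Then $\cH$ is the complement of the zero section in the bundle over $\cM'$ with fibers $\Hom(E',S)$. By \eqref{eqn:simple}, the rank of this second bundle is
\[
m'=\chi(E,S)+\chi(S,S)\ge2.
\]
The triangle $V\to E\to E'$ induces an exact triangle on $\cH$,
\begin{equation}\label{eqn:triangle}
\RHom(W,V)\otimes\cO_\cH\to H_W(\cE)\to H_W(\cE').
\end{equation}

We first push forward to $\cM'$ and take weights for scalar automorphisms. The part of degree $l$ of the direct image of $\cO_\cH$ has weight $l$, and $H_W(\cE')$ has weight $1$. Only $l=-1$ can contribute to cohomology, and this part vanishes by \eqref{eqn:punctured} since $m'\ge2$. Thus $R\Gamma(\cH,H_W(\cE'))=0$.

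Next we push forward to $\cM$. Here the part of degree $l$ has weight $-l$. So \eqref{eqn:punctured} and Lemma \ref{lem:O} give
\[
R\Gamma(\cH,\cO)=R\Gamma(\cM,\cO)=\kk,\qquad R\Gamma(\cH,H_W(\cE))=R\Gamma(\cM,H_V^\vee\otimes H_W).
\]
The first arrow of \eqref{eqn:triangle} is composition with the tautological section of $H_V$. Under these identifications it induces $\gamma_{V,W}$, which is therefore an isomorphism.
\end{proof}

\begin{theorem}\label{thm:openset}
Suppose that $c_{\nu'}\ge2$ for all $\nu'>\nu$. Then $\gamma_{V,W}$ is an isomorphism on $\cU_\nu$ for all $V,W\in\rD^b(\cX)$.
\end{theorem}

\begin{proof}
Fix $W$, and let $C(V)$ be the cone of $\gamma_{V,W}$ on $\cU_\nu$. Formed at the level of complexes, it is an exact $\kk$-linear functor of $V$. By Propositions \ref{prop:local}(3) and \ref{prop:Hecke}, it vanishes on sheaves of finite length. These sheaves together with $\cO$ generate $\rD^b(\cX)$. So it suffices to show that each cohomology group $Y$ of $C(\cO)$ is zero. We do not yet know that $Y$ is finite dimensional.

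Let $s_0,s_1$ be linearly independent sections of some line bundle on $\cX$. A nonzero section has cokernel of finite length, so $C$ sends it to an isomorphism. Let $\tau$ be the endomorphism $C(s_0)^{-1}C(s_1)$ of $Y$. Then $\tau-\lambda$ is invertible for every $\lambda\in\kk$. Thus $Y$ is a vector space over $\kk(t)$, with $t$ acting by $\tau$.

Let $\kk'$ be an algebraic closure of $\kk(t)$, and let $\lambda\in\kk'$ be the image of $t$. Since $\cU_\nu$ is of finite type, the formation of $C$ commutes with extension of the ground field. The same argument over $\kk'$ shows that $\tau\otimes1-1\otimes\lambda$ is invertible on $Y\otimes_\kk\kk'$. Its cokernel is $Y\otimes_{\kk(t)}\kk'$, so $Y=0$.
\end{proof}

\section{Unstable divisors}\label{sec:divisors}

For $w\in K_0(\cX)$, let $\cL_w=(\det H_w)^{-1}\in\Pic(\cM)$. Since the determinant is fixed, the line bundle $\det\cE_x$ is independent of the unmarked point $x$. Hence $\cL_w$ depends only on the type of $w$.

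\begin{lemma}\label{lem:Pic}
The group $\Pic(\cM)$ has rank $2+\sum_i(e_i-1)$, and each of its elements is of the form $\cL_w$.
\end{lemma}

\begin{proof}
Let $n=0$. The stack of bundles with a \emph{chosen} isomorphism $\det E\cong L$ has Picard group $\ZZ$, generated by the determinant of cohomology. This holds in every genus and characteristic (\cite{Fal03}, \cite[Section 4]{BH10}). That stack is the $\Gm$-torsor over $\cM$ associated with $\det\cE_x$. The line bundle $\det\cE_x$ has weight $r$, so it is not torsion. Thus $\Pic(\cM)$ is freely generated by $\det\cE_x$ and $\det Rq_*\cE$. For $n>0$, the flag at $x_i$ adds $e_i-1$ free generators. They are determinants of graded pieces, and so are of the form $\cL_{S_{ij}}$.
\end{proof}

The next lemma and its proof are modeled on Schofield's computation of generic $\Ext$ groups for quivers \cite{Sch92,CB96}. Let $\mathcal{C}oh$ be the stack of coherent sheaves on $\cX$. It is smooth.

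\begin{lemma}\label{lem:generic}
Let $w$ be the type of a nonzero vector bundle, and let $\cT\subset\mathcal{C}oh$ be a nonempty irreducible open substack. Assume that $\chi(w,G')\ge0$ for every quotient $G'$ of every $G\in\cT$. Then $\Ext^1(V,G)=0$ for a general bundle $V$ of type $w$ and a general $G\in\cT$.
\end{lemma}

\begin{proof}
We use induction on the rank of a general $G\in\cT$ and, for fixed rank, on the length of its torsion. Let $\mathcal{B}un_w$ be the smooth irreducible stack of bundles of type $w$, and let $h$ be the generic dimension of $\Ext^1(V,G)$ on $\mathcal{B}un_w\times\cT$. Over the open set where this value is attained, the spaces $\Hom(V,G)$ form a vector bundle, compatibly with base change. If its rank is zero, then $h=-\chi(w,G)\le0$ and we are done.

Otherwise, the total space of this bundle has a dense open substack $\mathcal{Y}$ on which the universal map $\phi:V\to G$ is nonzero and has flat cokernel. At a point of $\mathcal Y$, let $I$ be the image of $\phi$ and let $G'=G/I$. For every first order deformation $\widetilde V$ of $V$, the map $\phi$ extends to a map $\widetilde\phi$ from $\widetilde V$ to the trivial deformation of $G$. In other words, the composition
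\[
\Ext^1(V,V)\to\Ext^1(V,I)\to\Ext^1(V,G)
\]
is zero. The first arrow is surjective because $\Ext^2$ vanishes. So the second is zero, and $\Ext^1(V,G')\cong\Ext^1(V,G)$ has dimension $h$.

We claim that the morphism $\mathcal Y\to\mathcal{B}un_w\times\mathcal{C}oh$ given by $(V,G')$ is smooth. Both stacks are smooth, so it is enough to lift first order deformations $\widetilde V$ and $\widetilde G'$. Choose $\widetilde\phi$ as above. It is a point of $\mathcal Y$ with values in the dual numbers, so its image $\widetilde I$ is a flat deformation of $I$. Since $\Ext^2(G',I)=0$, the extension $G$ of $G'$ by $I$ lifts to an extension $\widetilde G$ of $\widetilde G'$ by $\widetilde I$. The composition $\widetilde V\to\widetilde I\to\widetilde G$ is the required lift.

Consequently the sheaves $G'$ fill an irreducible open substack $\cT'\subset\mathcal{C}oh$, and $h$ is the generic dimension of $\Ext^1$ on $\mathcal{B}un_w\times\cT'$. The hypothesis passes to $\cT'$. As $I\ne0$, either $G'$ has smaller rank than $G$, or it has the same rank and shorter torsion. By induction, $h=0$.
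\end{proof}

Let $V$ be a vector bundle with $\chi(V,E)=0$ for $E\in\cM$. Locally, $H_V$ is represented by a square matrix placed in degrees $0$ and $1$. The determinant of this matrix is a section $\theta_V$ of $\cL_V$, which vanishes exactly on the support of $H_V$.

\begin{proposition}\label{prop:theta}
For every unstable divisor $D$ there is a nonzero vector bundle $V$ such that $\chi(V,E)=0$ for $E\in\cM$ and $\mathrm{div}(\theta_V)=D$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Pic}, $\cO(D)\cong\cL_w$ for some $w$. Let $\sigma$ be a section with divisor $D$. A line bundle with a nonzero section has weight zero, so $\chi(w,E)=0$ for $E\in\cM$. Fix $E\in\cM\setminus D$.

\textbf{Step 1.} We have $\chi(w,B)\ge0$ for every quotient bundle $B=E/A$. Indeed, pull $\sigma$ back to $[\Ext^1(B,A)/\Gm]$, where $\Gm$ scales $A$. There $\cL_w$ is the character of weight $-\chi(w,A)=\chi(w,B)$. So $\sigma$ becomes a homogeneous polynomial of this degree, and it is nonzero at $E$.

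\textbf{Step 2.} We have $\chi(w,S)\ge0$ for every simple sheaf $S$. Choose a nonsplit extension $E'$ of $S$ by $E$. The kernels of the nonzero maps $E'\to S$ form a family in $\cM$ which contains $E$. It is parametrized by the projective space $\PP^{m'-1}$ of lines in $\Hom(E',S)$, where $m'\ge2$ as in the proof of Proposition \ref{prop:Hecke}. This family is the kernel of $E'\boxtimes\cO\to S\boxtimes\cO(1)$, so $\cL_w$ restricts to $\cO(\chi(w,S))$. The restriction of $\sigma$ is nonzero, and the inequality follows.

\textbf{Step 3.} By Step 2, the rank and the multiplicities of $w$ are nonnegative. If the rank were zero, $w$ would have the type of a multiple of $[\cO_x]$, and this multiple would be zero because $\chi(w,E)=0$. Then $\sigma$ would be a nonconstant function on $\cM$, contrary to Lemma \ref{lem:O}. Hence $w$ has the type of a nonzero vector bundle.

Steps 1 and 2 show that $\chi(w,G')\ge0$ for every quotient sheaf $G'$ of $E$. The same holds for the twists $E\otimes\pi^*\xi$ with $\xi\in\Pic^0(X)$. Multiplication by $r$ is surjective on $\Pic^0(X)$. So, as $E$ and $\xi$ vary, these twists cover a dense open substack of the stack of bundles of the type of $E$. By Lemma \ref{lem:generic}, $\Ext^1(V,E\otimes\pi^*\xi)=0$ for some $E$, some $\xi$, and some bundle $V$ of type $w$. Replace $V$ by $V\otimes\pi^*\xi^{-1}$. Then $\theta_V$ is a nonzero section of $\cL_w$. The ratio $\theta_V/\sigma$ is regular on $\cM^{ss}$, hence constant by Lemma \ref{lem:O}. Therefore $\mathrm{div}(\theta_V)=D$.
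\end{proof}

\section{Embedding of derived category}\label{sec:embedding}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (1) implies (2). If there is an unstable divisor, the bundle $V$ of Proposition \ref{prop:theta} satisfies $\Phi(V^\vee)=H_V|_{\cM^{ss}}=0$. So (2) implies (3). Theorem \ref{thm:openset} with $\nu=0$ shows that (3) implies (1).

Let $s$ be the number of unstable divisors. The units on $\cM^{ss}$ are constant by Lemma \ref{lem:O}, so there is an exact sequence
\[
0\to\ZZ^s\to\Pic(\cM)\to\Pic(\cM^{ss})\to0.
\]
If there is a fine moduli space, then $\Pic(\cM^{ss})=\Pic(\rM)\oplus\ZZ$. By Lemma \ref{lem:Pic}, $\Pic(\rM)$ has rank $1+\sum_i(e_i-1)-s$. Hence (3) and (4) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positivegenus}]
Let $(A,B)\in\cZ_\nu$. Since $\mu(A)>\mu(B)$, Lemma \ref{lem:estimate} provides $\bj$ with
\begin{equation}\label{eqn:codim}
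\delta_\bj(A,B)\ge1,\qquad c_\nu\ge r_Ar_B(g-1)+\delta_\bj(A,B).
\end{equation}
If $g\ge2$, then every $c_\nu\ge2$, and Theorem \ref{thm:criterion} gives (1).

Let $g=1$, and suppose that $\Phi$ is not fully faithful. Then $c_\nu=1$ for some $\nu$. Choose $\bj$ as in \eqref{eqn:codim}, and put $d'=\deg L_\bj$. We get
\[
1=\delta_\bj(A,B)=r\deg A_\bj-r_Ad',
\]
so $r$ and $d'$ are coprime. By \cite{Ati57}, the semistable locus of $\cM_X(r,L_\bj)$ is a single point $B\Gm$. Let $D'$ be its complement.

We claim that $D'$ is a prime divisor. Take a stable bundle $V$ on $X$ of rank $r$ and degree $d'$ with $\det V\not\cong L_\bj$. There is no nonzero map from $V$ to the stable point. There is a nonzero map from $V$ to any unstable point, since $\chi(V,A')>0$ for a destabilizing subbundle $A'$. Thus $D'$ is the zero set of $\theta_V$, and has pure codimension one. The stratum of $\cM_X(r,L_\bj)$ on which the maximal destabilizing subbundle has rank $\rho$ and degree $b$ has codimension $rb-\rho d'$. Only one pair $(\rho,b)$ with $0<\rho<r$ gives the value one. Since strata are irreducible, the claim follows.

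Let $f:\cM\to\cM_X(r,L_\bj)$ be the map $E\mapsto E_\bj$. Then $f^{-1}(D')$ is a prime divisor. It contains $\cS_\nu$ because $\delta_\bj(A,B)>0$, so it is the closure of $\cS_\nu$ and is unstable. Hence $\cM^{ss}$ is open in $f^{-1}(B\Gm)=\mathrm{Fl}\times B\Gm$, where $\mathrm{Fl}$ is a product of flag varieties. By Langton's theorem for parabolic bundles \cite[Section 3]{MS80}, a semistable bundle over the fraction field of a discrete valuation ring has a semistable limit. As $\mathrm{Fl}$ is irreducible and separated, we conclude that $\cM^{ss}=\mathrm{Fl}\times B\Gm$. All automorphisms of semistable bundles are then scalars, so there are no strictly semistable bundles, and $\mathrm{Fl}$ is a fine moduli space.

Conversely, let $\rM$ be a product of flag varieties, and suppose that $\Phi$ is fully faithful. Then $\Phi\circ\pi^*:\rD^b(X)\to\rD^b(\rM)$ is fully faithful and has a right adjoint, so it is injective on $K_0$. This is impossible, since $K_0(\rM)$ is free and $K_0(X)$ contains the nonzero divisible group $\Pic^0(X)$.
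\end{proof}

\section{The kernel in genus zero}\label{sec:genuszero}

\begin{proof}[Proof of Theorem \ref{thm:genuszero}]
We prove the following statement by descending induction on $\nu$. As usual, ${}^\perp\cK$ consists of the objects $W$ with $\RHom(W,\cK)=0$.
\begin{itemize}
\item[$(*_\nu)$] There is a subcategory $\cK_\nu\subset\rD^b(\cX)$, generated by an exceptional collection of length $\#\{\nu'>\nu: c_{\nu'}=1\}$, with two properties. First, $H_V|_{\cU_\nu}=0$ for $V\in\cK_\nu$. Second, $\gamma_{V,W}$ is an isomorphism on $\cU_\nu$ for all $W\in{}^\perp\cK_\nu$ and all $V\in\rD^b(\cX)$.
\end{itemize}
For large $\nu$ this holds with $\cK_\nu=0$, by Theorem \ref{thm:openset}. Assume $(*_\nu)$ for some $\nu\geq1$. If $c_\nu\ge2$, then $\cK_{\nu-1}=\cK_\nu$ works by Proposition \ref{prop:local}(3). So let $c_\nu=1$, and let $\iota:\cS\to\cU_\nu$ be the inclusion of $\cS=\cS_\nu$.

\textbf{Step 1.} Since $g=0$, the condition on determinants is empty, and $\cZ_\nu=\cZ_A\times\cZ_B$. Each factor is one of the open substacks $\cU_{\nu'}$ for the type of $A$ or of $B$. By Lemma \ref{lem:O}, $R\Gamma(\cZ_\nu,\cO)=\kk$.

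The category $\rD^b(\cX)$ has a full exceptional collection \cite{GL87}. So $\cA$ is an iterated extension of external products of perfect complexes on $\cX\times\cZ_A$. It follows that the line bundle $N=(\det Rq_*\sHom(\cA,\cB))^{-1}$ is an external product $N_A\boxtimes N_B$. Proposition \ref{prop:local}(3) and the K\"unneth formula give
\begin{equation}\label{eqn:product}
R\Gamma_\cS(\cU_\nu,H_V^\vee\otimes H_W)\cong P(V)\otimes_\kk Q(W),
\end{equation}
where $P(V)=R\Gamma(\cZ_B,H_V(\cB)^\vee\otimes N_B)[-1]$ and $Q(W)=R\Gamma(\cZ_A,H_W(\cA)\otimes N_A)$.

\textbf{Step 2.} Apply Proposition \ref{prop:theta} to the closure of $\cS$, and call the resulting bundle $V_0$. If the determinant of a square matrix is an equation of a smooth divisor, then its cokernel is a line bundle on that divisor. Hence $H_{V_0}|_{\cU_\nu}\cong\iota_*\Lambda[-1]$ for a line bundle $\Lambda$ on $\cS$. Let $V_1$ be the projection of $V_0$ to ${}^\perp\cK_\nu$. It differs from $V_0$ by an object of $\cK_\nu$, so $H_{V_1}|_{\cU_\nu}\cong\iota_*\Lambda[-1]$ as well. By $(*_\nu)$,
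\[
\RHom(V_1,V_1)\cong\RHom_{\cU_\nu}(\iota_*\Lambda,\iota_*\Lambda).
\]
The nonzero local $\Ext$ sheaves on the right are $\cO_\cS$ and $\varpi^*N$. By Proposition \ref{prop:local}(1) and Step 1, the right side is $\kk$. So $V_1$ is exceptional. Set $\cK_{\nu-1}=\langle\cK_\nu,V_1\rangle$. The first property in $(*_{\nu-1})$ is clear.

\textbf{Step 3.} On $\cU_\nu$, the complex $H_{V_1}^\vee\otimes H_W$ is supported on $\cS$. So for $W\in{}^\perp\cK_\nu$, statement $(*_\nu)$ and \eqref{eqn:product} give
\[
\RHom(W,V_1)\cong P(V_1)\otimes_\kk Q(W).
\]
Taking $W=V_1$ shows that $P(V_1)\ne0$. Therefore $Q(W)=0$ for every $W\in{}^\perp\cK_{\nu-1}$. For such $W$, the local cohomology \eqref{eqn:product} vanishes for all $V$, and $\gamma_{V,W}$ remains an isomorphism on $\cU_{\nu-1}$. This proves $(*_{\nu-1})$.

By $(*_0)$, the functor $V\mapsto\Phi(V^\vee)$ vanishes on $\cK_0$ and is fully faithful on ${}^\perp\cK_0$. Since $\rD^b(\cX)=\langle\cK_0,{}^\perp\cK_0\rangle$, its kernel is exactly $\cK_0$. Dualizing, we obtain the theorem.
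\end{proof}

\begin{example}\label{ex:fullflags}
Take complete flags and equally spaced weights, so that $e_i=r$ and $a_{ij}=j/r$. The colength of $\pi_*\sHom(A,B)$ in $\sHom(A_0,B_0)$ is $\sum_i\sum_{j>l}m_{ij}(A)m_{il}(B)$, where $0\le j,l<r$. Riemann--Roch then gives
\[
c_\nu=r_Ar_B\Bigl(g-1+\frac n2+\mu(A)-\mu(B)\Bigr).
\]
So for $g=0$ and $(r-1)(n-2)\ge2$, every stratum has codimension at least two. In particular $\cM^{ss}\ne\emptyset$, and $\Phi$ is fully faithful.

For $r=2$ and $n=5$, this moduli space is a del Pezzo surface of degree four, while another weight gives $\PP^2$ (see \cite{Cas15}). For the latter weight there are five unstable divisors, so $\ker\Phi$ is generated by five exceptional objects.
\end{example}

\section{Cohomology of the tangent bundle}\label{sec:tangent}

The passage from full faithfulness to deformation theory follows \cite{BFR19}.

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
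Write $T=T_X(-x_1-\dots-x_n)$, and let $\cE$ now be a Poincar\'e bundle on $\cX\times\rM$. External products generate $\rD^b(\cX\times\cX)$. So by Theorem \ref{thm:criterion} and the K\"unneth formula, $\mathrm{id}\boxtimes\Phi$ is fully faithful. It sends $\Delta_*\cO$ to $\cE$, where $\Delta$ is the diagonal of $\cX$. Hence $\Ext^*(\cE,\cE)\cong\Ext^*(\Delta_*\cO,\Delta_*\cO)$.

We compute the latter locally over $X$. On a chart $[U/\mu_{e_i}]$, the identity of $\mu_{e_i}$ contributes $\cO_X$ in degree zero and $T$ in degree one. Any other element contributes the invariants of the tangent line of $U$ at the fixed point, and these are zero. Thus
\[
\Ext^1(\cE,\cE)\cong\rH^1(\cO_X)\oplus\rH^0(T),\qquad\Ext^2(\cE,\cE)\cong\rH^1(T),
\]
and the higher groups vanish.

Let $\mathcal R=R^1q_*\sHom(\cE,\cE)$. We have $q_*\sHom(\cE,\cE)=\cO_\rM$, and this sheaf has no higher cohomology by Lemma \ref{lem:O}. So the Leray spectral sequence gives $\rH^l(\rM,\mathcal R)\cong\Ext^{l+1}(\cE,\cE)$ for $l\ge0$. The trace yields an exact sequence
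\[
0\to T_\rM\to\mathcal R\to\rH^1(\cO_X)\otimes\cO_\rM\to0.
\]
If $g=0$, the last term vanishes and we are done. If $g\ge1$, then $\rH^0(T)=0$, because the case $g=1$, $n=0$ is excluded by Theorem \ref{thm:positivegenus}. So $\rH^0(\mathcal R)=\rH^1(\cO_X)$, which comes from scalar endomorphisms, and the trace acts on it as multiplication by $r$. The kernel and cokernel of this map both have dimension $\epsilon$. The long exact sequence completes the proof.
\end{proof}

\end{document}
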